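\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Weak-weak unicorns in Finsler geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heefer, Villase\~nor and Fuster asked whether the Landsberg term of the
Finslerian vacuum equation can vanish when the mean Landsberg tensor does not.
We show that it can in every dimension $n\geq2$, both for strongly convex
metrics smooth off the zero section and for Ricci flat Finsler spacetimes smooth
up to the light cone. The Ricci flat surfaces with this property are described
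locally. Examples of Kropina type appear from dimension five on, where they fibre
over Ricci flat four-manifolds of neutral signature.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{pseudo-Finsler metric} on an $n$-manifold $M$ is a smooth function $L$
on an open conic subset of $TM\setminus0$, positively homogeneous of degree two,
whose fundamental tensor $g_{ij}=\frac12L_{\cdot i\cdot j}$ is non-degenerate.
It is called \emph{weakly Landsberg} if its mean Landsberg tensor $P_i$ vanishes,
and \emph{weakly weakly Landsberg} if it satisfies the single scalar equation
\begin{equation}\label{eq:P}
\PP:=g^{ij}\left(P_{i|j}-P_iP_j+(\nabla P_i)_{\cdot j}\right)=0 .
\end{equation}
Here a dot is a fibre derivative, a bar is the horizontal derivative of the Chern
connection, and $\nabla$ is the covariant derivative along geodesics.

The scalar $\PP$ comes from the Finslerian Einstein--Hilbert action, studied by
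Chen and Shen \cite{CS} in the positive definite setting and by Pfeifer and
Wohlfarth \cite{PW} and Hohmann, Pfeifer and Voicu \cite{HPV} for spacetimes.
The vacuum equation of this action equates $\PP$ with a linear expression in the
Ricci scalar $\Ric$ and its fibre derivatives. Thus a Ricci flat metric is a
vacuum solution precisely when \eqref{eq:P} holds.

One has the implications
\[
\text{Berwald}\Rightarrow\text{Landsberg}\Rightarrow\text{weakly Landsberg}
\Rightarrow\text{weakly weakly Landsberg}.
\]
Landsberg metrics which are not Berwald are known as \emph{unicorns} \cite{Bao}.
Asanov's examples \cite{As} are singular in some directions, and much of the
difficulty of that subject lies in asking for smoothness in all of them. Exact
vacuum solutions have been obtained among Berwald metrics \cite{FP} and among
singular unicorns \cite{HPRF}. In both cases $\PP$ vanishes because $P_i$ does.

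Heefer, Villase\~nor and Fuster \cite{HVF} call a metric with $\PP=0$ and
$P_i\neq0$ a \emph{weak-weak unicorn}, and they leave open whether any exists.
They exclude such metrics among the Einstein--Kropina metrics
$L=\ba(y,y)^2/\ba(\bb,y)^2$ with $\ba$ Riemannian or Lorentzian. They also prove
that $L$ would be a weak-weak unicorn if
\begin{equation}\label{eq:pair}
\begin{array}{l}
\ba\text{ is Ricci flat},\qquad \bb\text{ is a Killing field with }\ba(\bb,\bb)=1,\\[2pt]
N=\nabla^{\ba}\bb\text{ satisfies }N^2=0\text{ and }N\neq0,
\end{array}
\end{equation}
but the existence of such pairs is not decided there.

We answer both questions, and we obtain examples without singular directions.
A \emph{Finsler metric} will mean $F=\sqrt L$, with $L$ smooth and $g$ positive
definite on all of $TM\setminus0$. A \emph{Finsler spacetime} is understood as in
\cite{JS}: $L$ is positive on a smooth field of open convex salient cones, it
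vanishes on their boundaries, and it is smooth with $g$ of signature
$(+,-,\dots,-)$ up to and including these boundaries, the origin excepted.

\begin{theorem}\label{main}
Weak-weak unicorns exist in every dimension $n\geq2$. More precisely:
\begin{enumerate}
\item For some $\delta>0$ there is a reversible Finsler metric on
$(-\delta,\delta)\times\RR^{n-1}$ such that $\PP=0$ on the whole slit tangent
bundle, while $P_i$ does not vanish identically on any tangent space.
\item There is an $n$-dimensional Finsler spacetime with zero flag curvature and
$\PP=0$, such that $P_i$ does not vanish identically on any timelike cone. It is
a solution of the vacuum equation which is not weakly Landsberg.
\item Pairs $(\ba,\bb)$ satisfying \eqref{eq:pair}, where $\ba$ has $k$ positive
and $l$ negative directions, exist if and only if $k\geq3$ and $l\geq2$. In each
of these signatures they exist on closed manifolds.
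\end{enumerate}
\end{theorem}

In $\S$\ref{se:2-1} we write $\PP$ as a divergence and deduce a criterion for its
vanishing. Rotationally symmetric norms are described in $\S$\ref{se:2-2}, and
the Berwald frame of a surface is recalled in $\S$\ref{se:2-3}. The three
assertions of Theorem~\ref{main} are proved in $\S$\ref{se:3-1},
$\S$\ref{se:3-2} and $\S$\ref{se:3-3}, respectively. The last two of these also
contain local descriptions in the lowest dimension.

\section{Preliminaries}

We use the standard formalism of \cite{BCS,HPV}. Let
$\GG=y^i\partial_{x^i}-2G^i\partial_{y^i}$ be the geodesic spray. Put
$N^i_j=G^i_{\cdot j}$ and $\delta_i=\partial_{x^i}-N^j_i\partial_{y^j}$, and let
$\Gamma^i_{jk}$ be the Chern connection, for which $g_{ij|k}=0$ and $y^i_{|k}=0$.
A vector $U=U^i(x,y)$ has lifts $U^h=U^i\delta_i$ and $U^v=U^i\partial_{y^i}$,
and
\[
\nabla U^i=y^kU^i_{|k}=\GG U^i+N^i_jU^j .
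\]
The Cartan and Landsberg tensors and their traces are
\[
C_{ijk}=\tfrac12g_{ij\cdot k},\qquad P_{ijk}=\nabla C_{ijk},\qquad
C_i=\tau_{\cdot i},\qquad P_i=\nabla C_i,
\]
where $\tau=\frac12\log|\det g|$. Recall that
$G^i_{\cdot j\cdot k}=\Gamma^i_{jk}+P^i_{jk}$. We write $C$ and $P$ for the
vectors $C^i$ and $P^i$.

\subsection{The Landsberg term as a divergence}\label{se:2-1}

Divergences are taken with respect to the Liouville measure $|\det g|\,dx\,dy$,
which is invariant under $\GG$. For a vector $U$ set
$\widetilde U=U^h+(\nabla U)^v$.

\begin{lemma}\label{le:div}
One has $\PP=\dv\widetilde P$.
\end{lemma}
\begin{proof}
Since $\delta_i\tau=\Gamma^j_{ij}$, we have the usual formulas (cf.\ \cite{HPV})
\begin{align*}
\dv U^h&=\delta_iU^i+(2\Gamma^j_{ij}-G^j_{\cdot i\cdot j})U^i=U^i_{|i}-P_iU^i,\\
\dv U^v&=U^i_{\cdot i}+2C_iU^i=g^{ij}(U_i)_{\cdot j}.
\end{align*}
Apply the first to $P$ and the second to $\nabla P$.
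\end{proof}

Now let $L=F^2>0$ be independent of some of the coordinates, say $x^a$. The
momenta $q_a=F_{\cdot a}$ are then first integrals of $\GG$. The vector
$\xi_a=\partial_{x^a}-q_a\,y/F$ is the component of $\partial_{x^a}$ orthogonal
to $y$, and
\begin{equation}\label{eq:dq}
F\,q_{a\cdot j}=g_{jk}\,\xi_a^k .
\end{equation}

\begin{lemma}\label{le:criterion}
If $P=\sum_ac_a(q)\,\xi_a$ for some functions $c_a$ of the momenta, then $\PP=0$.
\end{lemma}
\begin{proof}
The map $U\mapsto\widetilde U$ is linear over the first integrals of $\GG$. It
sends $y$ to $\GG$, and it sends $\partial_{x^a}$ to
$\delta_a+N^i_a\partial_{y^i}$, which is the coordinate field $\partial_{x^a}$ of
$TM$. Hence
\[
\widetilde P=\sum_ac_a(q)\left(\partial_{x^a}-\frac{q_a}{F}\,\GG\right).
\]
The fields $\partial_{x^a}$ and $\GG$ have zero divergence and annihilate $F$ and
every $q_b$. So $\dv\widetilde P=0$, and Lemma~\ref{le:div} applies.
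\end{proof}

\subsection{Rotationally symmetric norms}\label{se:2-2}

Take coordinates $(x,x^1,\dots,x^{n-1})$ and write covectors as $(p_0,q)$, with
$\rho=|q|$. Let $F$ be a Finsler metric invariant under the Euclidean group of
$\RR^{n-1}$, and suppose that part of its unit cosphere is a graph
$p_0=h(x,\rho)$ with $\rho>0$, $h>0$, $h'<0$ and $h''<0$. Primes stand for
$\partial_\rho$ here and in $\S$\ref{se:3-1}. Define positive functions $v,w,R$
and a function $\Delta$ by
\begin{equation}\label{eq:vwR}
v=\frac1{h-\rho h'},\qquad w^2=-\frac1{vh''},\qquad R^2=-\frac{\rho}{vh'},\qquad
\Delta=w^2+\rho^2-R^2,
\end{equation}
and put $\xi=\sum_a(q_a/\rho)\,\xi_a$.

\begin{lemma}\label{le:rot}
On the corresponding cone of tangent vectors,
\begin{equation}\label{eq:Prot}
P=\frac vw\,(\partial_xA)\,\xi,\qquad\text{where}\quad
A=w'+\frac\rho w+\frac{(n-2)\Delta}{2\rho w}.
\end{equation}
Moreover,
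\begin{equation}\label{eq:system}
R'=\frac{R\Delta}{2\rho w^2},\qquad
w'=A-\frac\rho w-\frac{(n-2)\Delta}{2\rho w},\qquad
v'=-\frac{\rho v}{w^2}.
\end{equation}
Conversely, for a given $A$, every positive solution of \eqref{eq:system} with
$R>\rho$ arises through \eqref{eq:vwR} from $h=(R^2-\rho^2)/(vR^2)$.
\end{lemma}
\begin{proof}
The first and third equations in \eqref{eq:system} follow by differentiating
\eqref{eq:vwR}, and the second is the definition of $A$. For the converse,
differentiating $h=(R^2-\rho^2)/(vR^2)$ by means of \eqref{eq:system} gives
$h'=-\rho/(vR^2)$ and $h''=-1/(vw^2)$, which yields \eqref{eq:vwR}.

Let $h_a$ and $h_{ab}$ denote derivatives with respect to $q$. The unit vector
dual to $p=(h,q)$ is $y=v(1,-h_a)$. The covectors $e_a=h_a\,dx+dx^a$ span the
tangent space of the cosphere, and they satisfy
\[
g^{-1}(p,p)=1,\qquad g^{-1}(p,e_a)=0,\qquad g^{-1}(e_a,e_b)=-vh_{ab}.
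\]
The basis $(p,e_a)$ has determinant $1/v$, and its dual basis is $(y,\xi_a)$.
The matrix $(-vh_{ab})$ has the eigenvalue $w^{-2}$ along $q$ and $R^{-2}$ on
$q^\perp$. Therefore
\[
g(\xi,\xi)=w^2,\qquad \tau=-\log v+\log w+(n-2)\log R,
\]
and \eqref{eq:system} shows that $w\tau'=A$. By \eqref{eq:dq} we get
$FC=\tau'\xi=Am$, where $m=\xi/w$ is a unit vector orthogonal to $y$.

The vector $\nabla m$ is orthogonal to both $y$ and $m$. It is also fixed by the
isometry which fixes the base point, $\partial_x$ and the direction of $q$, and
acts as $-1$ on $q^\perp$. So it lies in the span of $y$ and $m$, and
$\nabla m=0$. Since $\GG F=\GG\rho=0$ and $\GG x=Fv$, we obtain
$P=\nabla C=v(\partial_xA)\,m$.
\end{proof}

A direct consequence of \eqref{eq:system} is that $u=\rho^{n-1}\Delta/(2w)$
satisfies
\begin{equation}\label{eq:u}
u'=\rho^{n-1}A-\frac{Au}{w}+\frac{n\,u^2}{\rho^nw}.
\end{equation}
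Indeed, $\Delta'=2wA-(n-1)\Delta/\rho-(\rho^2-\Delta)\Delta/(\rho w^2)$, and
\eqref{eq:u} follows on combining this with the equation for $w'$.

\begin{remark}\label{re:ellipse}\rm
Suppose that $A=0$ on an interval and that $u$ vanishes at one of its points.
Then $u=0$ on the interval by \eqref{eq:u}. Hence $R$ is constant, and $w$, $v$
and $h$ are constant multiples of $\sqrt{R^2-\rho^2}$. This part of the cosphere
lies on an ellipsoid centred at the origin.
\end{remark}

\subsection{The Berwald frame of a surface}\label{se:2-3}

Let $n=2$ and work on the indicatrix bundle $\Sigma=\{L=1\}$. Choose $m$ with
$g(m,y)=0$ and $g(m,m)=\epsilon$, where $\epsilon=1$ in the definite case and
$\epsilon=-1$ in the Lorentzian case. Then $m^i_{|k}=0$. Set
\[
X=\GG,\qquad H=m^h,\qquad V=m^v,\qquad I=C_im^i,\qquad J=XI=P_im^i .
\]
The field $X$ is the Reeb field of the Hilbert contact form
$\omega=F_{\cdot i}\,dx^i$. The structure equations (see \cite[Chapter 4]{BCS}
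for $\epsilon=1$) are
\begin{equation}\label{eq:frame}
[X,V]=-H,\qquad [X,H]=\Ric\,V,\qquad [H,V]=\epsilon X+IH+JV .
\end{equation}
To check them for either sign, note that $Vy=m$ and $Vm=-\epsilon y-Im$, and
that $P^i_{jk}m^jm^k=Jm^i$. The first and third brackets then follow from
$[\delta_i,\partial_{y^j}]=(\Gamma^k_{ij}+P^k_{ij})\partial_{y^k}$. The second is
the definition of the curvature endomorphism, whose trace is $\Ric$.

Since $P=\epsilon Jm$ and $m$ is horizontally parallel, \eqref{eq:P} gives
\begin{equation}\label{eq:Psurface}
\PP=\epsilon(HJ-J^2)\qquad\text{whenever}\quad XJ\equiv0 .
\end{equation}

\section{Weak-weak unicorns}

\subsection{Positive definite case}\label{se:3-1}

By Lemmas~\ref{le:criterion} and~\ref{le:rot}, a rotationally symmetric metric
has $\PP=0$ as soon as $\partial_xA=c(\rho)\,w/v$. We solve this equation on a
band of the cosphere and close the band up with pieces of ellipsoids. Closing up
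imposes one condition for each $x$, which will be met by adjusting the width of
the inner ellipsoid.

Put $\rho_0=\frac14$, $\rho_1=\frac12$ and $E=C^0([\rho_0,\rho_1])$. For $(A,r)$
in a small neighborhood $\mathcal U$ of $(0,1)$ in $E\times\RR$, let $(R,w,v)$ be
the solution of \eqref{eq:system} on $[\rho_0,\rho_1]$ with
\begin{equation}\label{eq:initial}
R=r,\qquad w=\sqrt{r^2-\rho_0^2},\qquad v=w/r\qquad\text{at }\rho=\rho_0 .
\end{equation}
These are the values for $h=\sqrt{1-\rho^2/r^2}$. The solution is positive, has
$R>\rho$, and depends smoothly on $(A,r)$. Define
\[
\Theta(A,r)=u(\rho_1).
\]

\begin{lemma}\label{le:closing}
There is $A_0\in C_c^\infty(\rho_0,\rho_1)$ such that $(A_0,1)\in\mathcal U$,
$\Theta(A_0,1)=0$ and $\partial_r\Theta(A_0,1)\neq0$.
\end{lemma}
\begin{proof}
Choose $A_1,A_2\in C_c^\infty(\rho_0,\rho_1)$ with $A_1\neq0$,
$\int\rho^{n-1}A_1\,d\rho=0$ and $\int\rho^{n-1}A_2\,d\rho=1$, and take
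$A=sA_1+s^2\mu A_2$. Then $w=w_0+O(s)$, where $w_0=\sqrt{r^2-\rho^2}$, and
$u=su_1+s^2u_2+O(s^3)$. Equation~\eqref{eq:u} gives
\[
u_1'=\rho^{n-1}A_1,\qquad
u_2'=\mu\rho^{n-1}A_2-\frac{\rho^{1-n}u_1u_1'}{w_0}+\frac{n\,u_1^2}{\rho^nw_0},
\]
with $u_1(\rho_0)=u_2(\rho_0)=0$. The function $u_1$ is independent of $r$, is not
identically zero, and vanishes at $\rho_1$. Integrating by parts and using
$w_0'=-\rho/w_0$, we find $u_2(\rho_1)=\mu+Q(r)$, where
\[
Q(r)=\frac12\int_{\rho_0}^{\rho_1}\frac{u_1^2}{\rho^n}
\left(\frac{n+1}{w_0}+\frac{\rho^2}{w_0^3}\right)d\rho .
\]
As $\partial_rw_0>0$, we have $\frac{dQ}{dr}<0$.

Thus $s^{-2}\Theta(sA_1+s^2\mu A_2,r)$ extends smoothly to $s=0$, with value
$\mu+Q(r)$. By the implicit function theorem it vanishes at $r=1$ along a smooth
curve $\mu=\mu(s)$ with $\mu(0)=-Q(1)$. For small $s$ its $r$-derivative there is
non-zero. Take $A_0=sA_1+s^2\mu(s)A_2$ with $s\neq0$ small.
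\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}-(1)]
Lemma~\ref{le:closing} provides a smooth function $r(A)$, defined near $A_0$ in
$E$, with $r(A_0)=1$ and $\Theta(A,r(A))=0$. Let $w_A$ and $v_A$ be the
components of the solution associated with $(A,r(A))$. Fix a non-zero
$c\in C_c^\infty(\rho_0,\rho_1)$. The ordinary differential equation
\begin{equation}\label{eq:evolution}
\frac{dA}{dx}=c\,\frac{w_A}{v_A},\qquad A(0)=A_0,
\end{equation}
in the Banach space $E$ has a smooth solution for $|x|<\delta$.

This solution is smooth in $(x,\rho)$. Indeed, suppose that $x\mapsto A(x)$ is
smooth with values in $C^j$. By \eqref{eq:system}, the map $x\mapsto(R,w,v)$ is
then smooth with values in $C^{j+1}$. The integral form of \eqref{eq:evolution}
shows that the same is true of $A$, and we conclude by induction. Note also that
each $A(x)$ is supported in the fixed compact subset
$\operatorname{supp}A_0\cup\operatorname{supp}c$ of $(\rho_0,\rho_1)$.

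Let $h(x,\rho)$ be the function given by Lemma~\ref{le:rot}. We have
$u(\rho_0)=0$ by \eqref{eq:initial}, and $u(\rho_1)=0$ by the choice of $r(A)$.
By Remark~\ref{re:ellipse}, the graph of $h$ is an arc of a centred ellipse near
each end of $[\rho_0,\rho_1]$. Continue it along these ellipses, inwards to
$\rho=0$ and outwards until $h=0$. Then
\[
|p_0|=h(x,|q|)
\]
is a smooth, closed, centrally symmetric hypersurface which depends smoothly on
$x$. It is strongly convex, because $h'<0$ and $h''<0$ on the band and the
remaining pieces are ellipsoidal. Hence it is the unit cosphere of a reversible
Finsler metric $F$ on $(-\delta,\delta)\times\RR^{n-1}$.

Over the ellipsoidal pieces $F^2$ is quadratic in $y$, so $P$ and $\PP$ vanish.
Over the band $p_0>0$, $\rho_0<\rho<\rho_1$, equations \eqref{eq:Prot} and
\eqref{eq:evolution} give
\[
P=c(\rho)\,\xi=\sum_a\frac{c(\rho)\,q_a}{\rho}\,\xi_a .
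\]
Thus $\PP=0$ there by Lemma~\ref{le:criterion}. It also vanishes over the
opposite band, since $\PP$ is even in $y$ for a reversible metric. Finally,
$P\neq0$ wherever $c(\rho)\neq0$, and such directions occur at every point.
\end{proof}

\subsection{Ricci flat case}\label{se:3-2}

We begin with surfaces. Flat Finsler surfaces have been studied through their
structure equations by Bryant \cite{Br}. Here we encode them by a complete
integral of the Hamilton--Jacobi equation, in terms of which $\PP$ becomes
linear. In this subsection primes stand for $\partial_\theta$.

Let $\epsilon=\pm1$, let $\kappa>0$ and $\nu$ be smooth functions of two
variables, and consider
\begin{equation}\label{eq:ode}
S''=f(\theta,S,S'),\qquad f(\theta,t,q)=-\epsilon\,\kappa(\theta,q)\,t+\nu(\theta,q).
\end{equation}
Let $M$ be an open set of initial data and let $S(x,\theta)$, $x\in M$, be the
corresponding solutions. For fixed $\theta$, the functions $S$ and $S'$ are
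coordinates on $M$. So the covectors $p=d_xS$ and $p'$ are independent, and there
is a unique vector $y(x,\theta)\in T_xM$ with
\[
p(y)=1,\qquad p'(y)=0 .
\]
Differentiating these relations and using $p''=f_t\,p+f_q\,p'$, one obtains
\begin{equation}\label{eq:yprime}
p(y')=0,\qquad p'(y')=-p''(y)=\epsilon\kappa .
\end{equation}
The curve $\theta\mapsto y(x,\theta)$ is therefore transverse to the rays. Locally
it is the indicatrix of a function $L=F^2$, and $F_{\cdot i}=p_i$ along it. By
\eqref{eq:yprime} we have $g(y',y')=\epsilon\kappa$. Hence $L$ is a pseudo-Finsler
metric, definite if $\epsilon=1$ and Lorentzian if $\epsilon=-1$.

\begin{theorem}\label{th:surfaces}
The metric associated with \eqref{eq:ode} is Ricci flat, and on $\Sigma$ it
satisfies
\[
J=-\epsilon\,\partial_q\sqrt\kappa,\qquad \PP=-\frac\epsilon2\,\partial_q^2\kappa .
\]
Every Ricci flat pseudo-Finsler surface is of this form near any vector with
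$L>0$. Consequently, the Ricci flat weak-weak unicorns of dimension two are given
locally by the equations
\begin{equation}\label{eq:unicorn}
S''=-\epsilon\left(\alpha(\theta)+\beta(\theta)S'\right)S+\nu(\theta,S'),\qquad
\alpha+\beta S'>0,\quad\beta\not\equiv0 .
\end{equation}
\end{theorem}
\begin{proof}
Use $(\theta,t,q)=(\theta,S,S')$ as coordinates on $\Sigma$. The Hilbert form is
$\omega=d_xS=dt-q\,d\theta$, so $X=\partial_t$. Take $m=y'/\sqrt\kappa$. Then
\[
V=\kappa^{-1/2}\left(\partial_\theta+q\,\partial_t+f\,\partial_q\right),\qquad
H=-[X,V]=\epsilon\sqrt\kappa\,\partial_q .
\]
As $\kappa$ is independent of $t$, we get $[X,H]=0$, that is, $\Ric=0$. Applying
the last equation of \eqref{eq:frame} to the function $\theta$ gives
$H(\kappa^{-1/2})=J\kappa^{-1/2}$, whence $J=-\epsilon\,\partial_q\sqrt\kappa$.
In particular $XJ=0$, and \eqref{eq:Psurface} yields
\[
\epsilon\PP=-\sqrt\kappa\,\partial_q^2\sqrt\kappa-(\partial_q\sqrt\kappa)^2
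=-\tfrac12\partial_q^2\kappa .
\]

Conversely, let $\Ric=0$. Then $X$ and $H$ commute, so there is a local function
$\theta$ with $X\theta=H\theta=0$ and $V\theta\neq0$. Since $d\omega(X,H)=0$, the
form $\omega$ is closed on the level surfaces of $\theta$. Hence
$\omega=dt-q\,d\theta$ for some functions $t$ and $q$. The contact condition makes
$(\theta,t,q)$ a coordinate system, in which $X=\partial_t$.

From $\omega(V)=0$ we get $V=\sigma(\partial_\theta+q\,\partial_t+f\,\partial_q)$
for some functions $\sigma\neq0$ and $f$. Now $H=-[X,V]$ and $H\theta=0$ give
$\sigma_t=0$ and $H=-\sigma f_t\,\partial_q$. Thus $f_t\neq0$, and $[X,H]=0$ gives
$f_{tt}=0$. So $f$ is as in \eqref{eq:ode}. The fibres of $\Sigma\to M$ are the
integral curves of $V$, that is, the solutions of $S''=f$. Moreover
$\omega=d_xS$, which determines $L$.

The last assertion follows from the formulas for $J$ and $\PP$.
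\end{proof}

To obtain a spacetime we need the whole timelike cone together with its boundary.
This is achieved by taking $\beta$ with compact support.

\begin{proof}[Proof of Theorem~\ref{main}-(2)]
Fix a non-zero $\beta\in C_c^\infty(-1,1)$ and consider the following case of
\eqref{eq:unicorn}, with $\epsilon=-1$:
\[
S''=\left(1+\beta(\theta)S'\right)S .
\]
Let $M$ be a small disc of initial data around the zero solution $x=0$. For
$x\in M$ the solution exists on $[-1,1]$ and satisfies $1+\beta S'>0$ there.
Outside this interval the equation is linear. Hence $S$ is defined for all
$\theta$, and
\[
S=A_\pm(x)\,e^{\theta}+B_\pm(x)\,e^{-\theta}\qquad\text{for }\pm\theta\geq1,
\]
where $(A_+,B_+)$ and $(A_-,B_-)$ are two coordinate systems on $M$. For
$\pm\theta\geq1$ we get
\[
y=\tfrac12\left(e^{-\theta}\partial_{A_\pm}+e^{\theta}\partial_{B_\pm}\right),
\qquad L=4\,dA_\pm\,dB_\pm .
\]

By \eqref{eq:yprime}, the direction of $y(x,\theta)$ turns strictly monotonically
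with $\theta$. It goes from $\partial_{A_-}$ to $\partial_{B_+}$ and is continuous
on $M\times[-\infty,\infty]$. At $x=0$ we have $p''=p$ for all $\theta$, so
$y(0,\cdot)$ is one branch of a hyperbola and sweeps out an angle smaller than
$\pi$. After shrinking $M$, the same bound holds at every point. Thus $L$ is well
defined and positive on an open convex salient cone $\mathcal C_x$.

Near each boundary ray of $\mathcal C_x$, the function $L$ coincides with one of
the flat Lorentzian metrics $4\,dA_\pm\,dB_\pm$. So it extends smoothly across
that ray and vanishes on it, and $(M,L)$ is a Finsler spacetime. By
Theorem~\ref{th:surfaces} it has $\Ric=0$, $\PP=0$ and
$J=\beta/(2\sqrt\kappa)$. This proves the assertion for $n=2$.

For $n>2$, define on $M\times\RR^{n-2}$
\[
\widehat L(y,z)=L(y)-|z|^2,\qquad y\in T_xM,\quad z\in\RR^{n-2},
\]
with timelike cone $\{y\in\mathcal C_x,\ |z|<F(y)\}$. This cone is salient, and it
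is convex because $F$ is concave on $\mathcal C_x$. Every non-zero vector of its
closure has $y\neq0$. Hence $\widehat L$ is smooth near that vector, with
fundamental tensor $g\oplus(-\operatorname{Id})$ of signature $(+,-,\dots,-)$.
The spray and the Chern connection split accordingly. The curvature, the tensor
$P_i$ and the scalar $\PP$ of $\widehat L$ are therefore the pull-backs of those
of $L$.
\end{proof}

\subsection{Kropina case}\label{se:3-3}

Let $\bb$ be a Killing field of $\ba$ with $\ba(\bb,\bb)=1$. Locally
$\bb=\partial_z$ and
\begin{equation}\label{eq:KK}
\ba=(dz+\eta)^2+\gamma,
\end{equation}
where $\gamma$ is a metric and $\eta$ is a one-form on the space of orbits. Put
$\Omega=d\eta$. Then $\ba(N\,\cdot\,,\,\cdot\,)=\frac12\Omega$, and the
Kaluza--Klein formulas (cf.\ \cite[Chapter 9]{Be}) read
\[
\Ric^{\ba}_{\bb\bb}=\tfrac14\Omega_{ij}\Omega^{ij},\qquad
\Ric^{\ba}_{\bb i}=\tfrac12\nabla^j\Omega_{ij},\qquad
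\Ric^{\ba}_{ij}=\Ric^\gamma_{ij}-\tfrac12\Omega_{ik}\Omega_j{}^k
\]
in a horizontal frame. So \eqref{eq:pair} is equivalent to
\begin{equation}\label{eq:base}
\Ric^\gamma=0,\qquad\nabla^j\Omega_{ij}=0,\qquad
\Omega_{ik}\Omega_j{}^k=0,\qquad\Omega\neq0 .
\end{equation}

\begin{lemma}\label{le:five}
If \eqref{eq:pair} holds, then $\gamma$ has at least two positive and two negative
directions. In dimension five, near a point where $N\neq0$, the pairs
\eqref{eq:pair} are exactly
\[
\ba=(dz+x^1dx^2)^2+\gamma,\qquad\bb=\partial_z,
\]
where $\gamma$ is a Ricci flat metric of signature $(2,2)$ for which $dx^1$ and
$dx^2$ span a totally null plane.
\end{lemma}
\begin{proof}
A non-zero skew-adjoint endomorphism with zero square has even rank and totally
null image. This gives the first assertion.

In dimension five the rank must be two. Hence the closed form $\Omega$ is locally
$dx^1\wedge dx^2$, with $dx^1$ and $dx^2$ spanning a totally null plane. After a
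change of $z$ we have $\eta=x^1dx^2$.

Conversely, such a form $\Omega$ satisfies $\Omega_{ik}\Omega_j{}^k=0$. In
signature $(2,2)$, the area form of a totally null plane is self-dual or
anti-self-dual. Since $\Omega$ is closed, it is also coclosed, and
\eqref{eq:base} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}-(3)]
Necessity follows from Lemma~\ref{le:five} and \eqref{eq:KK}. For existence, the
same lemma applies to
\[
\ba=(dz+x^1dx^2)^2+2\,dx^1dx^3+2\,dx^2dx^4,\qquad\bb=\partial_z .
\]
This pair is invariant under the unit translations of $z,x^2,x^3,x^4$ and under
$(x^1,z)\mapsto(x^1+1,z-x^2)$. So it descends to the product of a Heisenberg
nilmanifold and a two-torus, where it has signature $(3,2)$. Products with flat
tori give all the remaining signatures.
\end{proof}

\begin{remark}\rm
Every Ricci flat Walker metric
$\gamma=2\,dx^i\,dx_{i'}+\gamma_{ij}\,dx^i\,dx^j$, $i,j\in\{1,2\}$, can be used in
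Lemma~\ref{le:five}. For instance, one may take the Riemannian extension
\cite{PaW} of any affine surface with skew-symmetric Ricci tensor. By the result
of \cite{HVF} quoted in the introduction, each such metric gives an
Einstein--Kropina weak-weak unicorn. Assertions (1) and (2) of
Theorem~\ref{main} do not depend on that result.
\end{remark}

\begin{remark}\rm
The metrics in Theorem~\ref{main}-(1) and (2) are smooth in all the relevant
directions, but their base manifolds are open and we make no claim of
completeness. We do not know whether a strongly convex weak-weak unicorn, smooth
off the zero section, can be Ricci flat or can exist on a closed manifold.
\end{remark}

\end{document}
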